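# The sharp nonrelativistic limit of generalized MIT bag models and a shape-uniform Faber–Krahn inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Frymark, Holzmann and Stelzer-Landauer proved that generalized MIT bag operators on $C^2$ domains in $\mathbb R^3$ converge to the Dirichlet Laplacian in the norm resolvent sense, with error $O(c^{-1/2})$ for each fixed boundary parameter $\kappa$. We show that the error has exact order $c^{-1}+(1+ce^\kappa)^{-1}$, uniformly in $\kappa$, on Lipschitz domains in every dimension. We also compute its leading term in operator norm. In $\mathbb R^3$ we prove that the ball uniquely minimizes the first positive eigenvalue among all convex sets of the same volume, once $c$ or $\kappa$ exceeds a threshold independent of the shape. The same holds among sets with a uniform exterior ball condition.

## 1. Introduction

### 1.1 Setting

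Let $n\ge2$, and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $I$. Write
$$\hat y=\alpha\cdot y,\qquad D=-i\alpha\cdot\nabla,\qquad P=\tfrac12(I+\beta),\qquad E_+=\operatorname{ran}P,\qquad E_-=\ker P .$$
Let $\Omega\subset\mathbb R^n$ be an open set, possibly unbounded, with nonempty compact Lipschitz boundary $\Sigma$ and outer normal $\nu$. For $c>0$ and $\kappa\in\mathbb R$, the generalized MIT bag operator is $H=cD+\frac{c^2}{2}\beta$ on
$$\{\psi\in H^{1/2}(\Omega;\mathbb C^N):\ D\psi\in L^2,\ \ \psi=i(\sinh\kappa-\beta\cosh\kappa)\hat\nu\psi\ \text{ on }\Sigma\}.$$
It is self-adjoint, by [BHSS] for $n=2,3$ and by [BKMP, DP] for all $n$. For $C^2$ domains in $\mathbb R^3$ it is the operator studied in [BFHS].

Let $-\Delta_D$ be the Dirichlet Laplacian on $\Omega$, and put
$$a=ce^\kappa,\qquad R(z)=\big(H-\tfrac{c^2}2-z\big)^{-1},\qquad G(z)=(-\Delta_D-z)^{-1}P,\qquad \Gamma(z)=-\partial_\nu G(z).$$
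The operator $\Gamma(z)$ is bounded from $L^2(\Omega)$ to $L^2(\Sigma)$ (Lemma 4).

We say that $\Omega$ has *exterior balls of radius $r$* if each point of $\Sigma$ lies on the boundary of an open ball of radius $r$ disjoint from $\Omega$. Every bounded $C^2$ domain has this property for some $r$. Convex domains have it for every $r$.

### 1.2 Known results

The main theorem of [BFHS] states that, for $n=3$, $\Sigma$ of class $C^2$ and fixed $\kappa$,
$$\|R(z)-G(z)\|=O(c^{-1/2}).\tag{1.1}$$
To my knowledge this is the best available resolvent estimate. Eigenvalue asymptotics for $\kappa=0$ on smooth bounded domains, including a boundary correction to the first eigenvalue, are due to Arrizabalaga, Le Treust and Raymond [ALR]. Later works treat other limits: $\kappa\to\pm\infty$ at fixed $c$ in [DM], and a large mass outside $\Omega$ in [BKMP, DP].

Let $\lambda_1^+(\Omega)$ denote the smallest positive eigenvalue of $H$. Arrizabalaga, Mas, Sanz-Perela and Vega conjectured that in $\mathbb R^3$ the ball minimizes $\lambda_1^+$ at fixed volume [AMSV, Conjecture 1.8]. For each fixed $C^2$ domain, the inequality is known for large $\kappa$ [AMSV] and for large $c$ [BFHS]. These thresholds depend on the domain and are not controlled as it approaches a ball. They therefore do not give minimality of the ball, even locally, at any fixed $(c,\kappa)$.

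In the plane, a recent preprint of Ammari and Qiu [AQ] proves the Faber–Krahn inequality for infinite mass boundary conditions on smooth simply connected domains. Partial results for other planar boundary conditions are in [DMS, D2].

### 1.3 New results

**Theorem 1.** Let $z\in\mathbb C\setminus[0,\infty)$.

**(i) Exact order.** There are $c_0,C>0$, depending only on $\Omega$ and $z$, such that for all $c\ge c_0$ and all $\kappa\in\mathbb R$,
$$\frac1C\Big(\frac1c+\frac1{1+ce^\kappa}\Big)\le\|R(z)-G(z)\|\le C\Big(\frac1c+\frac1{1+ce^\kappa}\Big).$$

**(ii) Leading term.** As $c\to\infty$ and $a=ce^\kappa\to\infty$, in operator norm,
$$R(z)=G(z)+\frac1c\Big(DG(z)+\big(DG(\bar z)\big)^*\Big)+\frac1a\,\Gamma(\bar z)^*\Gamma(z)+o(a^{-1})+O(c^{-2}).$$
If $\Sigma$ is $C^{1,1}$, then $o(a^{-1})$ can be replaced by $O(a^{-2})$.

**(iii) Uniformity in the domain.** If $\Omega$ is bounded and has exterior balls of radius $r$, then for $c^2\ge2+|z|$,
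$$\|R(z)-G(z)\|\le \frac{C(z)}c\Big(1+e^{-\kappa}\Big(1+\frac{n-1}r\Big)\Big),$$
where $C(z)$ depends only on $z$. In particular, one bound holds for all bounded convex domains in all dimensions.

Thus the rate $c^{-1/2}$ in (1.1) improves to $c^{-1}$, and this is optimal for every $\Omega$ and $\kappa$. If $\kappa$ varies with $c$, convergence to $G(z)$ holds if and only if $ce^\kappa\to\infty$.

**Corollary 2.** Let $\Omega$ be bounded, and let $\Lambda$ be a Dirichlet eigenvalue with orthonormal eigenbasis $u_1,\dots,u_d$. Let $\tau_1,\dots,\tau_d$ be the eigenvalues of the matrix $(\langle\partial_\nu u_i,\partial_\nu u_j\rangle_{L^2(\Sigma)})$. As $c,a\to\infty$, exactly $dN/2$ eigenvalues of $H-c^2/2$ converge to $\Lambda$. They equal
$$\Lambda-\tau_j/a+o(a^{-1})+O(c^{-2}),$$
with each $j$ occurring $N/2$ times.

For the next result let $n=3$, with the usual $4\times4$ Dirac matrices. Let $B_\ell$ be the ball of radius $\ell$ centred at $0$. If $|\Omega|=|B_\ell|$, the Fraenkel asymmetry is $\mathcal A(\Omega)=\min_x|\Omega\,\triangle\,(x+B_\ell)|/|\Omega|$.

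**Theorem 3.** For every $r>0$ there are $a_*,\gamma>0$ with the following property. Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz open set with $|\Omega|=|B_\ell|$ and exterior balls of radius $r\ell$. If $(1+c\ell)e^\kappa\ge a_*$, then
$$\lambda_1^+(\Omega)^2-\lambda_1^+(B_\ell)^2\ \ge\ \gamma\,c^2\ell^{-2}\,\mathcal A(\Omega)^2 .$$
In particular, this holds for all convex $\Omega$ with absolute constants $a_*,\gamma$.

This proves the conjecture of [AMSV] for all convex domains in a fixed range of parameters. The range includes the standard MIT bag, $\kappa=0$, for large $c\ell$. The constant $a_*$ is not explicit, and we do not prove the conjecture for all parameters or all domains.

**Methods and credit.** We replace the boundary integral operators of [BFHS] by the form $\|Du\|^2+a\|u\|^2_{L^2(\Sigma)}$. Its planar version was used to study Dirac eigenvalues in [ABLO, D1, DMS]. Lemma 5 adapts the large coupling theory of [BB]. Theorem 3 combines nearly spherical expansions in the spirit of Fuglede [F] with Temple's inequality. Its key ingredient is a trial field containing exactly half of the harmonic boundary corrector, which produces the cancellation (5.8).

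## 2. Preliminaries

Norms and inner products without subscript refer to $L^2(\Omega)$, and the subscript $\Sigma$ refers to $L^2(\Sigma)$. Inner products are linear in the first argument. We write $G=G(-1)$ and $\Gamma=\Gamma(-1)$.

We use two classical facts about Lipschitz domains [N, JK, V].

**(L1)** Let $w\in H^1(\Omega)$ be real, with $\Delta w\in L^2(\Omega)$ and $w|_\Sigma\in H^1(\Sigma)$. Then $\partial_\nu w\in L^2(\Sigma)$. Setting $\nabla w=\nabla_{\rm tan}w+(\partial_\nu w)\nu$ on $\Sigma$, Rellich's identity holds for all $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$:
$$\int_\Sigma \big(2(X\cdot\nabla w)\partial_\nu w-(X\cdot\nu)|\nabla w|^2\big)=\int_\Omega \Big(2(X\cdot\nabla w)\Delta w+2\sum_{j,k}\partial_jX_k\,\partial_jw\,\partial_kw-(\operatorname{div}X)|\nabla w|^2\Big).$$

**(L2)** If moreover $\Omega$ is bounded and $w$ is harmonic, then $\nabla w$ converges nontangentially almost everywhere to this boundary gradient, and its nontangential maximal function is in $L^2(\Sigma)$.

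**Lemma 4.** The operator $\Gamma:L^2(\Omega)\to L^2(\Sigma)$ is compact. If $\Omega$ is bounded and has exterior balls of radius $r$, then $\|\Gamma\|^2\le L:=1+(n-1)/r$.

*Proof.* It suffices to treat real scalar functions. Choose $X$ with $X\cdot\nu\ge1$ almost everywhere on $\Sigma$. Applying (L1) to $w=Gf$ gives
$$\|\Gamma f\|_\Sigma^2\le C\|f\|\,\|\nabla w\|_{L^2(\Omega\cap\operatorname{supp}X)}.$$
Let $\chi$ be a smooth cutoff equal to $1$ on $\operatorname{supp}X$. Testing the equation for $w$ with $\chi^2w$ gives
$$\|\chi\nabla w\|^2\le C\|f\|\,\|w\|_{L^2(\Omega\cap\operatorname{supp}\chi)}.$$
Compactness follows from the local compactness of the embedding $H^1_0\subset L^2$.

Now assume the exterior ball condition. For bounded $f$, the function $Gf$ is the sum of a $C^1(\mathbb R^n)$ Newtonian potential and a harmonic function. By (L2), $\Gamma f$ is almost everywhere its classical inward normal derivative. Hence $f\ge0$ implies
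$$\Gamma f\ge0,\qquad \int_\Sigma\Gamma f=\int_\Omega(f-Gf)\le\int_\Omega f.$$
If $B_r(y)$ is an exterior ball, the function $v=1-e^{-L(|x-y|-r)}$ satisfies $v\ge0$ and $(1-\Delta)v\ge1$ in $\Omega$. So $G1\le v$, which gives $\Gamma1\le L$. Positivity of $\Gamma$ yields
$$(\Gamma f)^2\le(\Gamma1)\,\Gamma(f^2)\le L\,\Gamma(f^2).$$
Integrating over $\Sigma$ proves the bound for bounded $f$, and the general case follows by density. ∎

### The form

Let $V$ be the completion of $H^1(\Omega;E_+)$ in the norm $(\|u\|^2+\|Du\|^2+\|u\|_\Sigma^2)^{1/2}$. Green's formula extends by continuity:
$$\langle Dv,\varphi\rangle=\langle v,D\varphi\rangle+\langle-i\hat\nu v,\varphi\rangle_\Sigma,\qquad v\in H^1(\Omega;E_-),\ \varphi\in V.\tag{2.1}$$
If $\varphi\in V$ vanishes in $L^2(\Omega)$, then (2.1) gives first $D\varphi=0$ and then $\varphi|_\Sigma=0$. Thus $V\subset L^2(\Omega;E_+)$, and for $a>0$ the form
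$$q_a(u,\varphi)=\langle Du,D\varphi\rangle+a\langle u,\varphi\rangle_\Sigma$$
is closed on $V$. Let $T_a$ be the associated self-adjoint operator, and put $G_a=(T_a+1)^{-1}P$.

For $u\in H_0^1$ and $\varphi\in H^1$ we have $\langle Du,D\varphi\rangle=\langle\nabla u,\nabla\varphi\rangle$. By density,
$$\langle DGf,D\varphi\rangle+\langle Gf,\varphi\rangle=\langle f,\varphi\rangle-\langle\Gamma f,\varphi\rangle_\Sigma,\qquad\varphi\in V.\tag{2.2}$$

### The weak Dirac equation

Write $\psi=u+v$ with $u=P\psi$. The boundary condition is equivalent to $-i\hat\nu v=e^\kappa u$.

Smooth functions are dense in $\{\psi\in H^{1/2}:D\psi\in L^2\}$, and the trace is bounded from this space to $L^2(\Sigma)$; see [BHSS, §4] and [BKMP, §3]. Hence every $\psi\in\operatorname{dom}H$ satisfies
$$u\in V,\qquad v,Dv\in L^2,\qquad \langle Dv,\varphi\rangle=\langle v,D\varphi\rangle+e^\kappa\langle u,\varphi\rangle_\Sigma\quad\text{for all }\varphi\in V.\tag{2.3}$$
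For any $\psi$ satisfying (2.3), the number $\langle D\psi,\psi\rangle=2\operatorname{Re}\langle v,Du\rangle+e^\kappa\|u\|^2_\Sigma$ is real. So (2.3) defines a symmetric extension of the self-adjoint operator $H$. It therefore describes $\operatorname{dom}H$ exactly.

Let $f$ and $g$ take values in $E_+$ and $E_-$ respectively, and let $z\ne-c^2$. The equation $(H-c^2/2-z)(u+v)=f+g$ reads
$$cDv-zu=f,\qquad cDu-(c^2+z)v=g.$$
By (2.3), it is equivalent to $v=(cDu-g)/(c^2+z)$ together with $u\in V$ and
$$\frac{c^2}{c^2+z}\langle Du,D\varphi\rangle+a\langle u,\varphi\rangle_\Sigma-z\langle u,\varphi\rangle=\langle f,\varphi\rangle+\frac c{c^2+z}\langle g,D\varphi\rangle\quad\text{for all }\varphi\in V.\tag{2.4}$$
For $-c^2<z<0$ the left side is coercive on $V$. Hence $H-c^2/2$ has no spectrum in $(-c^2,0)$.

## 3. The nonrelativistic limit

**Lemma 5.** We have $0\le a(G_a-G)\le\Gamma^*\Gamma$, and $a(G_a-G)$ is nondecreasing in $a$. The quantity $\mathcal E(a)=\|\Gamma^*\Gamma-a(G_a-G)\|$ satisfies
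$$\|D(G_a-G)\|^2\le\mathcal E(a)/a,\qquad \lim_{a\to\infty}\mathcal E(a)=0.$$
If $\Sigma$ is $C^{1,1}$, then $\mathcal E(a)=O(1/a)$.

*Proof.* Let $w=(G_a-G)f$. By (2.2),
$$q_a(w,\varphi)+\langle w,\varphi\rangle=\langle\Gamma f,\varphi\rangle_\Sigma,\qquad\varphi\in V.\tag{3.1}$$
Taking $\varphi=Gf$ gives $\langle Dw,DGf\rangle+\langle w,Gf\rangle=0$. Taking $\varphi=w$ in (2.2) and (3.1) then gives
$$\langle f,w\rangle=\langle\Gamma f,w\rangle_\Sigma=q_a[w]+\|w\|^2\ge0 .$$
Equation (3.1) says that $\chi=aw$ minimizes the functional below, and evaluating at this minimizer gives
$$\|\Gamma f\|_\Sigma^2-a\langle f,(G_a-G)f\rangle=\min_{\chi\in V}\Big(\|\Gamma f-\chi\|_\Sigma^2+\frac{\|D\chi\|^2+\|\chi\|^2}{a}\Big).\tag{3.2}$$
The minimum is nonnegative, nonincreasing in $a$, and at least $a\|Dw\|^2$. Its supremum over $\|f\|\le1$ is $\mathcal E(a)$. This proves the inequalities and the monotonicity.

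By Lemma 4, for each $\delta>0$ the set $\{\Gamma f:\|f\|\le1\}$ has a finite $\delta$-net consisting of traces of $H^1$ functions. Using these functions in (3.2) gives $\limsup\mathcal E(a)\le\delta^2$.

If $\Sigma$ is $C^{1,1}$, then $G:L^2\to H^2$ is bounded. So $\Gamma f$ is the trace of some $\chi$ with $\|\chi\|_{H^1}\le C\|f\|$, and (3.2) gives $\mathcal E(a)\le C/a$. ∎

**Lemma 6.** We have $\|DG_a\|\le1$. There is an absolute constant $C$ such that, for $c^2\ge2$,
$$\Big\|R(-1)-G_a-\frac1c\big(DG_a+(DG_a)^*\big)\Big\|\le\frac C{c^2}.$$

*Proof.* Give $V$ the inner product $q_a(\cdot,\cdot)+\langle\cdot,\cdot\rangle$. The maps $Ju=u$ and $Au=Du$ are contractions from $V$ to $L^2(\Omega;\mathbb C^N)$. They satisfy $G_a=JJ^*$ and $DG_a=AJ^*$.

Put $W=J+\frac c{c^2-1}A$. At $z=-1$, equation (2.4) becomes $\big(I+\frac{A^*A}{c^2-1}\big)u=W^*(f+g)$. Therefore
$$R(-1)=W\Big(I+\frac{A^*A}{c^2-1}\Big)^{-1}W^*-\frac{I-P}{c^2-1}=JJ^*+\frac{AJ^*+JA^*}c+O(c^{-2}),$$
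with an absolute constant in the remainder. ∎

**Proof of Theorem 1.** First take $z=-1$. Since $0\le G\le G_a\le I$, Lemmas 5 and 6 give
$$\|R(-1)-G\|\le\min\{1,\|\Gamma\|^2/a\}+C/c$$
with $C$ absolute. This proves the upper bound in (i). With Lemma 4 it also proves (iii).

For the lower bound, apply Lemma 6 to the blocks $P(R(-1)-G)P$ and $(I-P)(R(-1)-G)P$. This gives
$$2\|R(-1)-G\|\ge\|G_a-G\|+c^{-1}\|DG_a\|-Cc^{-2}.$$
As $G_a$ is nonincreasing and $a(G_a-G)$ is nondecreasing,
$$\|G_a-G\|\ge\min\{1,1/a\}\,\|G_1-G\|.$$
Here $G_1\neq G$, because $V\ne H_0^1$. Next fix $0\ne\varphi\in C_c^\infty(\Omega;E_+)$. Then $G_a(1-\Delta)\varphi=\varphi$, so
$$\|DG_a\|\ge\|\nabla\varphi\|/\|(1-\Delta)\varphi\|>0\quad\text{for every }a.$$
The lower bound in (i) follows.

By Lemmas 5 and 6, the remainder in (ii) has norm at most
$$\frac{\mathcal E(a)}a+\frac2c\sqrt{\frac{\mathcal E(a)}a}+\frac C{c^2}\le\frac{2\mathcal E(a)}a+\frac{C+1}{c^2}.$$
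This proves (ii) for $z=-1$.

For general $z$, put $\zeta=z+1$. As in [BFHS], the resolvent identities give
$$R(z)-G(z)=(I+\zeta G(z))\,(R(-1)-G)\,(I+\zeta R(z)).\tag{3.3}$$
The outer factors have inverses $I-\zeta G$ and $I-\zeta R(-1)$. For $c^2\ge2+|z|$, all four operators are bounded in terms of $z$ alone, by the spectral gap found after (2.4). This proves (i) and (iii).

Replacing $R(z)$ by $G(z)$ in the last factor of (3.3) costs $O(a^{-2}+c^{-2})$. Moreover, $G(I+\zeta G(z))=G(z)$, and $I+\zeta G(z)$ is the identity on $E_-$-valued functions. Inserting the expansion at $-1$ into (3.3) therefore gives (ii). ∎

*Remark.* The same argument with $G_a$ in place of $G$ gives $\|R(z)-(T_a-z)^{-1}P\|\le C(z)/c$, uniformly in $\Omega$, $n$ and $\kappa$. So $T_a$ is the nonrelativistic limit when $ce^\kappa=a$ is held fixed.

**Proof of Corollary 2.** Let $\Pi$ be the spectral projection of $G$ for the isolated eigenvalue $(1+\Lambda)^{-1}$. It has rank $dN/2$. By first-order perturbation theory for bounded self-adjoint operators, the nearby eigenvalues of $R(-1)$ are those of $\Pi R(-1)\Pi$ on $\operatorname{ran}\Pi$, up to $O(\|R(-1)-G\|^2)$.

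We have $\Pi DG=0$, and $\Gamma u=-(1+\Lambda)^{-1}\partial_\nu u$ on $\operatorname{ran}\Pi$. By Theorem 1(ii), these eigenvalues equal
$$\frac1{1+\Lambda}+\frac{\tau_j}{a(1+\Lambda)^2}+o(a^{-1})+O(c^{-2}).$$
Taking reciprocals and subtracting $1$ gives the claim. ∎

## 4. Reduction of Theorem 3

From now on $n=3$, $E_+=\mathbb C^2$, $\Omega$ is bounded, $B=B_1$ and $S=\partial B$.

Since $0\le G_a\le G+\Gamma^*\Gamma/a$, the operator $T_a$ has compact resolvent. Let $\mu_\Omega(a)$ be its lowest eigenvalue. It is positive: if $q_a[u]=0$, then by (2.1) the zero extension of $u$ solves $Du=0$ in $\mathbb R^3$, so it vanishes. With $\sigma_2$ the second Pauli matrix, the antiunitary map $u\mapsto\sigma_2\bar u$ preserves $q_a$ and has square $-I$. Hence every eigenvalue of $T_a$ has even multiplicity.

**Proposition 7.** For every $r>0$ there are $a_0\geq1$ and $\gamma>0$ such that
$$\mu_\Omega(a)\ge\mu_B(a)+\gamma\mathcal A(\Omega)^2$$
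whenever $a\ge a_0$, $|\Omega|=|B|$, and $\Omega$ has exterior balls of radius $r$.

**Proposition 7 implies Theorem 3.** Rescaling $\Omega$ to $\ell^{-1}\Omega$ turns $H$ into $\ell^{-2}$ times the operator with $c$ replaced by $c\ell$. So we may assume $\ell=1$.

For $z\ge0$ put $\theta=1+z/c^2$. By (2.4), $c^2/2+z$ is an eigenvalue of $H$ exactly when $z\theta$ is an eigenvalue of $T_{a\theta}$. The function
$$\Phi_\Omega(z)=\frac{\mu_\Omega(a\theta)}\theta=\min_{\|u\|=1}\big(\theta^{-1}\|Du\|^2+a\|u\|_\Sigma^2\big)$$
is positive, continuous and nonincreasing. Thus $\lambda_1^+(\Omega)=c^2/2+z_\Omega$, where $z_\Omega$ is its unique fixed point. With $a_\Omega=a(1+z_\Omega/c^2)$, this means
$$\lambda_1^+(\Omega)^2=c^4/4+c^2\mu_\Omega(a_\Omega).\tag{4.1}$$

For the ball we have $a_B\ge ce^\kappa$, and also
$$e^{-2\kappa}a_B^2=(c+z_B/c)^2\ge z_B(1+z_B/c^2)=\mu_B(a_B)\ge\min\{a_B,1\}\,\mu_B(1).$$
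Hence $a_B\ge a_0$ as soon as $(1+c)e^\kappa\ge a_*$, with $a_*$ depending only on $a_0$.

Proposition 7 then gives $\Phi_\Omega(z_B)\ge z_B$. So $z_\Omega\ge z_B$ and $a_\Omega\ge a_B$. Therefore
$$\mu_\Omega(a_\Omega)\ge\mu_\Omega(a_B)\ge\mu_B(a_B)+\gamma\mathcal A(\Omega)^2,$$
and (4.1) finishes the proof. ∎

## 5. Proof of Proposition 7

**It suffices to treat connected sets.** Let $\Omega'$ be a component of $\Omega$ with $\mu_{\Omega'}(a)=\mu_\Omega(a)$, and write $|\Omega'|=\vartheta^3|B|$. The set $\vartheta^{-1}\Omega'$ also has exterior balls of radius $r$. Scaling and the connected case give
$$\mu_\Omega(a)=\vartheta^{-2}\mu_{\vartheta^{-1}\Omega'}(\vartheta a)\ge\vartheta^{-1}\mu_{\vartheta^{-1}\Omega'}(a)\ge\mu_B(a)+(1-\vartheta)\mu_B(1)+\gamma\mathcal A(\Omega')^2 .$$
Since $\mathcal A(\Omega)\le\mathcal A(\Omega')+2(1-\vartheta^3)$, the general case follows with a smaller $\gamma$.

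Suppose now that the connected case fails for some $r$. Then there are $a_j\to\infty$ and admissible connected sets $\Omega_j$ with
$$\mu_{\Omega_j}(a_j)<\mu_B(a_j)+j^{-1}\mathcal A(\Omega_j)^2.\tag{5.1}$$
None of these sets is a ball. We drop the index $j$ and write $\varepsilon=1/a$ and $\mu=\mu_\Omega(a)$. All limits refer to $j\to\infty$, and all constants are independent of $j$.

Let $K=T_a^{-1}$ and $K_\infty=(-\Delta_D)^{-1}$ on $L^2(\Omega;E_+)$. By Lemma 4 and the classical Faber–Krahn inequality, $\Gamma(0)=\Gamma(I+K_\infty)$ is uniformly bounded. As in Lemma 5, $w=(K-K_\infty)f$ satisfies
$$\langle f,w\rangle=q_a[w]=\langle\Gamma(0)f,w\rangle_\Sigma .$$
Hence $q_a[w]\le C\varepsilon\|f\|^2$, and
$$\|K-K_\infty\|\le C\varepsilon,\qquad\|Kf\|_\Sigma\le C\varepsilon\|f\|,\qquad\|D(K-K_\infty)f\|\le C\sqrt\varepsilon\,\|f\|.\tag{5.2}$$

Let $k\in(0,\pi)$ solve $k\cot k=1-a$, so that $k\to\pi$. Define on $\mathbb R^3$
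$$U(x)=\frac{\sin(k|x|)}{(\sin k-k\cos k)\,|x|}.$$
Then $-\Delta U=k^2U$, and on $S$ we have $U=\varepsilon$ and $\partial_{|x|}U=-1$. Fix a unit vector $\mathbf e\in E_+$. Using $U\mathbf e$ as a trial function on $B$ gives $\mu_B(a)\le k^2$.

### Step 1. The domain is nearly spherical

By (5.1), (5.2) and the Faber–Krahn inequality, the first Dirichlet eigenvalue $\Lambda_1(\Omega)$ tends to $\pi^2=\Lambda_1(B)$. The quantitative Faber–Krahn inequality [BDV] states that $\mathcal A(\Omega)^2\le C(\Lambda_1(\Omega)-\Lambda_1(B))$. So, after a translation, $|\Omega\triangle B|\to0$. We claim that
$$B_{1-o(1)}\subset\Omega\subset B_{1+o(1)}.\tag{5.3}$$

Fix $\delta\in(0,1)$. If $B_{1-\delta}$ contained a point of $\Sigma$, the exterior ball there would contain a ball of radius $\min\{r,\delta/2\}$ lying in $B\setminus\Omega$. This is impossible for large $j$. As $B_{1-\delta}$ meets $\Omega$, the first inclusion follows. Consequently, the centre $y$ of any exterior ball satisfies $|y|\ge1+r-o(1)$.

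Since $|\Omega\triangle B|\to0$, every $\omega\in S$ is within $o(1)$ of a point of $\Sigma$, uniformly in $\omega$. The centre $y$ of an exterior ball at that point satisfies $|y-\omega|\le r+o(1)$. The two bounds on $y$ force $y=(1+r)\omega+o(1)$. Thus exterior balls cover the shell $\{1+o(1)<|x|<1+r\}$, and connectedness gives the second inclusion.

Translate by $o(1)$ so that $\Omega$ has barycentre $0$. By the same argument, an exterior ball at $x\in\Sigma$ has centre $(1+r)x/|x|+o(1)$. It therefore contains the open segment from $x$ to $(1+r)x/|x|$. So each ray from $0$ meets $\Sigma$ exactly once, and
$$\Omega=\{\rho\omega:\ \omega\in S,\ 0\le\rho<1+\phi(\omega)\}$$
with $\phi$ continuous.

Near $x$, the exterior sphere is a radial graph with uniformly bounded $C^2$ norm and with slope $o(1)$ at $x$. It touches the graph of $1+\phi$ from above. It follows that $C|\xi|^2-\phi(\xi)$ is convex in each chart of a fixed finite atlas of $S$, and that $\|\phi\|_{W^{1,\infty}(S)}\to0$. In particular, the map $\Psi(x)=(1+\phi(x/|x|))x$ from $B$ onto $\Omega$ satisfies $\|\nabla\Psi-I\|_\infty\to0$.

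### Step 2. The harmonic corrector

Put $g=(|x|^2-1)/2$. Let $h$ be harmonic in $\Omega$ with $h=g$ on $\Sigma$, and set
$$\eta^2=\|h\|^2+\|\nabla h\|^2>0 .$$
On $S$ we have $h\circ\Psi=\phi+\phi^2/2$. The maximum principle and Dirichlet's principle give $\|h\|_\infty\to0$ and $\eta\to0$. The trace theorem on $B$ gives
$$\|h\|_\Sigma+\|\phi\|_{H^{1/2}(S)}\le C\eta,\qquad\text{and hence}\qquad\mathcal A(\Omega)\le C\eta.\tag{5.4}$$

As $\rho\uparrow1$, the harmonic functions $h(\rho x)$ converge to $h$ in $H^1(\Omega)$. By (L2), their gradients also converge in $L^2(\Sigma)$. This approximation justifies all integrations by parts involving $h$ below.

On $\Sigma$ define
$$s=x\cdot\nu,\qquad\tau=x-s\nu,\qquad t=|\tau|^2,\qquad p=\partial_\nu h .$$
Then $\nabla h=\tau+p\nu$, $\ s^2=1+2h-t$, and $|\tau|\le C|\nabla\phi|$. Put $m=\|h\|_{L^\infty(\Sigma)}+\|t\|_{L^\infty(\Sigma)}$. We claim that
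$$m\le C\eta^{4/5},\qquad\int_\Sigma t\le C\eta^{4/3}.$$

A convex function and its gradient are controlled in the interior by its $L^1$ norm [EG, §6.3]. Apply this in a chart to $C|\cdot-\xi|^2-\phi+\lambda$, with $\lambda\in\mathbb R$. For almost every $\xi$ and all small $\rho$, we obtain
$$|\phi(\xi)-\lambda|+\rho|\nabla\phi(\xi)|\le C\rho^2+C\rho^{-2}\int_{|\xi'-\xi|<\rho}|\phi(\xi')-\lambda|\,d\xi' .$$

Take $\lambda=0$. Since $H^{1/2}(S)\subset L^4(S)$, the right side is at most $C(\rho^2+\rho^{-1/2}\eta)$. Choosing $\rho=\eta^{2/5}$ gives the bound on $m$.

Next take $\lambda=\phi(\xi)$. By Cauchy–Schwarz,
$$|\nabla\phi(\xi)|^2\le C\rho^2+\frac C\rho\int_{|\xi'-\xi|<\rho}\frac{|\phi(\xi')-\phi(\xi)|^2}{|\xi'-\xi|^3}\,d\xi'.$$
Integrating gives $\int_\Sigma t\le C(\rho^2+\eta^2/\rho)$. Choosing $\rho=\eta^{2/3}$ proves the claim.

Rellich's identity for $h$ with $X=x$ reads
$$\int_\Sigma\big(s(p^2-t)+2tp\big)=-\|\nabla h\|^2.\tag{5.5}$$
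Since $s=1+O(m)$ and $2t|p|\le\sqrt m\,(p^2+t)$, it implies $\int_\Sigma p^2\le C\int_\Sigma t$. As $\frac45+\frac43>2$, we conclude that
$$m\|\nabla h\|_\Sigma^2=m\int_\Sigma(p^2+t)\le C\eta^2.\tag{5.6}$$

Finally, let $f$ be a continuous radial function that is uniformly $C^2$ near $S$. Using $|\Omega|=|B|$ to subtract $f(1)$, we get
$$\int_\Omega f-\int_Bf=\int_S\int_1^{1+\phi}(f(\rho)-f(1))\rho^2\,d\rho\,d\omega=\tfrac12f'(1)\|h\|_\Sigma^2+o(\eta^2).\tag{5.7}$$

### Step 3. The energy estimate

Let $Y=\nabla(U+h/2)$. We first prove the cancellation
$$\|Y\|_\Sigma^2=4\pi+O(\eta^2).\tag{5.8}$$
The individual terms in $\|Y\|_\Sigma^2$ contain $\int_\Sigma t$, which need not be $O(\eta^2)$.

Write $U=\mathcal U(g)$, so that $\mathcal U(0)=\varepsilon$ and $\mathcal U'(0)=-1$. Then $\nabla U=-bx$, where $b=-\mathcal U'(g)=1+b_1g+O(g^2)$ with $b_1$ bounded. Thus
$$|Y|^2=b^2|x|^2-b\,x\cdot\nabla h+\tfrac14|\nabla h|^2 .$$
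Write $\equiv$ for equality up to $O(\eta^2)$. We treat the three terms in turn.

* By (5.7), $\int_\Sigma b^2|x|s=\int_\Omega\operatorname{div}(b^2|x|x)\equiv4\pi$. Also $|x|-s=t/(|x|+s)=t/2+O(mt)$. So (5.6) gives
$$\int_\Sigma b^2|x|^2\equiv4\pi+\tfrac12\int_\Sigma t .$$

* We have $x\cdot\nabla h=sp+t$ and $bs=1+(1+b_1)h-t/2+O(h^2+t^2)$. Moreover $\int_\Sigma p=0$ and $\int_\Sigma hp=\|\nabla h\|^2\equiv0$. By (5.4) and (5.6),
$$\int_\Sigma(h^2+t^2)|p|\le\|h\|_\Sigma^2+Cm\int_\Sigma(p^2+t)\equiv0 .$$
Hence
$$\int_\Sigma b\,x\cdot\nabla h\equiv\int_\Sigma t-\tfrac12\int_\Sigma tp .$$

* By (5.5) and (5.6), $\int_\Sigma p^2\equiv\int_\Sigma t-2\int_\Sigma tp$. Hence
$$\tfrac14\int_\Sigma|\nabla h|^2\equiv\tfrac12\int_\Sigma t-\tfrac12\int_\Sigma tp .$$

In the first expression minus the second plus the third, both $\int_\Sigma t$ and $\int_\Sigma tp$ cancel. This proves (5.8).

Now consider the interior terms. The radial function $|\nabla U|^2-k^2U^2$ has integral $-4\pi\varepsilon$ over $B$, and its radial derivative on $S$ is $-4+4k^2\varepsilon$. By (5.7),
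$$\|\nabla U\|^2-k^2\|U\|^2=-4\pi\varepsilon-2\|h\|_\Sigma^2+o(\eta^2).$$
Since $U-\mathcal U(h)\in H^1_0(\Omega)$ and $h$ is harmonic,
$$\langle\nabla U,\nabla h\rangle=\int_\Omega\mathcal U'(h)|\nabla h|^2=-\|\nabla h\|^2+o(\eta^2).$$
Together with (5.8), these give
$$\|Y\|^2+\varepsilon\|Y\|_\Sigma^2-k^2\|U\|^2=-\tfrac34\|\nabla h\|^2-2\|h\|_\Sigma^2+o(\eta^2).$$

Put $F=U\mathbf e$ and $M=k^2K$. The field $v=-i\hat Y\mathbf e$ satisfies $Dv=k^2F$ and $|v|=|Y|$. By (2.1) and Cauchy–Schwarz,
$$k^2\langle F,KF\rangle\le\big(\|Y\|^2+\varepsilon\|Y\|^2_\Sigma\big)^{1/2}\,q_a[KF]^{1/2}.$$
Since $q_a[KF]=\langle F,KF\rangle$, we get $k^4\langle F,KF\rangle\le\|Y\|^2+\varepsilon\|Y\|_\Sigma^2$. Therefore
$$k^2\langle(M-1)F,F\rangle\le-\tfrac34\|\nabla h\|^2-2\|h\|_\Sigma^2+o(\eta^2).\tag{5.9}$$

### Step 4. The residual

We prove that
$$\|(M-1)F-h\mathbf e\|=o(\eta).\tag{5.10}$$
Let $f\in L^2(\Omega;E_+)$ with $\|f\|=1$, and put $u=Kf$. Let $\psi=(U+h)\mathbf e$, so that $D^2\psi=k^2F$. Apply (2.1) with $v=D\psi$, and use $q_a(\psi,u)=\langle\psi,f\rangle$. This gives
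$$\langle(M-1)F-h\mathbf e,f\rangle=-\langle Z\mathbf e,u\rangle_\Sigma,\qquad Z=a(U+h)-b\,\hat\nu\hat x+\hat\nu\,\widehat{\nabla h}.$$

On $\Sigma$ we have
$$a(U+h)=1+O(ah^2),\qquad b\,\hat\nu\hat x=1+\hat\nu\hat\tau+O(|h|+t),\qquad\hat\nu\,\widehat{\nabla h}=p+\hat\nu\hat\tau .$$
So $Z=p+O(ah^2+|h|+t)$. Also $2p=\hat\nu\,\widehat{\nabla h}+\widehat{\nabla h}\,\hat\nu$, while $|x-\nu|\le C\sqrt m$ and $t\le\sqrt m\,|\nabla h|$. By (5.4) and (5.6),
$$Z=\tfrac12\hat\nu\,\widehat{\nabla h}+\tfrac12\widehat{\nabla h}\,\hat x+Z_0,\qquad\|Z_0\|_\Sigma\le C(am+1)\eta .$$
We estimate the three contributions using (5.2).

* Apply (2.1) with $v=D(h\mathbf e)$, for which $Dv=0$, and with $\varphi=u-K_\infty f$, which has the same trace as $u$. This gives
$$\langle\hat\nu\,\widehat{\nabla h}\,\mathbf e,u\rangle_\Sigma=\langle D(h\mathbf e),D(K-K_\infty)f\rangle=O(\sqrt\varepsilon\,\eta).$$

* Let $y=\widehat{\nabla h}\,\hat x\,\mathbf e$. Since $\Delta h=0$,
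$$Dy=-i\sum_{l=1}^3\alpha_l\,\widehat{\nabla h}\,\alpha_l\mathbf e=i\,\widehat{\nabla h}\,\mathbf e.$$
The approximation by $h(\rho x)$ therefore shows that $y\in V$. From $q_a(y,u)=\langle y,f\rangle$ we get
$$\langle y,u\rangle_\Sigma=\varepsilon\big(\langle y,f\rangle-\langle Dy,Du\rangle\big)=O(\varepsilon\eta).$$

* Finally, $|\langle Z_0\mathbf e,u\rangle_\Sigma|\le C(m+\varepsilon)\eta$.

All three bounds are $o(\eta)$, uniformly in $f$. This proves (5.10).

### Step 5. Conclusion

By (5.9) and (5.10),
$$k^2\Big(\langle(M-1)F,F\rangle+2\|(M-1)F\|^2\Big)\le-Q+o(\eta^2),\tag{5.11}$$
where
$$Q=\tfrac34\|\nabla h\|^2+2\|h\|_\Sigma^2-2\pi^2\|h\|^2 .$$

Pass to a subsequence along which $\eta^{-1}h\circ\Psi$ converges to some $h_0$, weakly in $H^1(B)$ and strongly in $L^2(B)$ and $L^2(S)$. Since $\nabla\Psi\to I$ uniformly, $h_0$ is harmonic. The volume and barycentre conditions read
$$\int_S\big((1+\phi)^3-1\big)\,d\omega=0,\qquad\int_S\big((1+\phi)^4-1\big)\,\omega\,d\omega=0 .$$
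Dividing by $\eta$ and using (5.4), we see that $h_0|_S$ is orthogonal to the spherical harmonics of degrees $0$ and $1$.

A homogeneous harmonic polynomial of degree $l$ with unit norm in $L^2(S)$ has Dirichlet integral $l$ and squared $L^2(B)$ norm $1/(2l+3)$. With $d=\|h_0\|^2_{L^2(B)}$, it follows that
$$\|h_0\|^2_{L^2(S)}\ge7d,\qquad1-d\ge\|\nabla h_0\|^2_{L^2(B)}\ge14d .$$
In particular $d\le1/15$. Since $2\pi^2<19.75$,
$$\lim\frac Q{\eta^2}\ge\tfrac34(1-d)+14d-2\pi^2d\ge\frac34-\frac{6.5}{15}>\frac14.\tag{5.12}$$

It remains to apply Temple's argument. The second Dirichlet eigenvalue of $B$ is the square of the first positive root of $\tan x=x$, so $\Lambda_2(B)=(4.4934\ldots)^2>2\pi^2$. By (5.2), (5.3) and domain monotonicity, the two largest eigenvalues of $M$ tend to $1$, and the third tends to $\pi^2/\Lambda_2(B)<\frac12$.

By even multiplicity, the two largest eigenvalues both equal $M_1=k^2/\mu$. So for large $j$ the spectrum of $M$ lies in $[0,\frac12]\cup\{M_1\}$, and
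$$0\le(2M-1)(M-M_1)=2(M-1)^2+(M-1)+(1-M_1)(2M-1).$$
Evaluate this on $F$ and use (5.11) and (5.12). For large $j$,
$$(1-M_1)\,\langle(2M-1)F,F\rangle\ge\frac{\eta^2}{4k^2}.$$
By (5.10), $\langle(2M-1)F,F\rangle=\|F\|^2+o(1)$, which tends to a positive constant. Hence $1-M_1\ge\eta^2/C$. With (5.4), we obtain
$$\mu-\mu_B(a)\ge\mu-k^2=\mu(1-M_1)\ge\mathcal A(\Omega)^2/C .$$
This contradicts (5.1) for large $j$. Proposition 7, and with it Theorem 3, is proved. ∎
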